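\documentclass[twocolumn,amsmath,amssymb,prl,aps,floatfix]{revtex4}
\usepackage{bm}

\begin{document}

\title{Stability threshold of spin Josephson vortices in tunnel-coupled spin-1 condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the spin Josephson vortex (SJV) of two tunnel-coupled ferromagnetic spin-1 condensates without approximating the Gross-Pitaevskii equations. We prove that the SJV exists, and is unique, precisely below a critical tunneling strength $\kappa_c$. Contrary to the previously reported phase diagram, it is always unstable in an interval below $\kappa_c$. Its stability is decided by the sign of one Schr\"odinger operator. We prove stability in an explicit range of weak tunneling, and nonlinear stability there when the quadratic Zeeman energy is positive. For $c_1/c_0=-1/2$, close to the value for $^7$Li, stability is lost exactly at $\kappa_c/2$. The same ratio is approached near the polar phase for every ferromagnetic coupling.
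\end{abstract}

\maketitle

A ferromagnetic spinor condensate carries both mass and spin supercurrents~\cite{ho,ohmi}, and so supports defects that have no scalar counterpart~\cite{sadler,rmp}. One of these is the ferromagnetic domain wall (FDW), across which the magnetization reverses. Yu and Blakie obtained its exact profile at the interaction ratio $c_1/c_0=-1/2$, and found numerically that it has a spin-twist instability~\cite{yu}.

Tunneling between two elongated condensates adds further defects. In scalar gases it produces the Josephson vortex~\cite{son}, whose exact profile is due to Kaurov and Kuklov~\cite{kaurov}. Its stability, inertial mass and transverse decay were studied in Refs.~\cite{qadir,shamailov,ihara,gallemi}. Montgomery, Li and Fromhold~\cite{mlf} identified a spin-1 analogue, the spin Josephson vortex (SJV), in which a spin current circulates between the wells. They derived an approximate profile and phase boundary, and concluded from Bogoliubov spectra that the SJV is stable wherever it exists. To our knowledge, neither its existence nor its stability has been proved for the full equations.

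In this work we prove existence and give a necessary and sufficient condition for stability, for all ferromagnetic couplings and throughout the easy-plane phase. The condition shows that the phase diagram of Ref.~\cite{mlf} must be revised, because the SJV always becomes unstable before it merges with the FDW. On an exactly solvable line, and asymptotically at the boundary of the polar phase, the unstable interval is one half of the interval of existence.

We use the uniform one-dimensional model of Ref.~\cite{mlf}, with wells $j=l,r$, tunneling strength $\kappa>0$ and quadratic Zeeman energy $q$. The background density $n_0$ in each well is held fixed. Densities are measured in units of $n_0$, and energies in units of $c_0n_0$. We put $g=-c_1/c_0$ and assume $0<g<1$ and $0\le q<2g$. The linear Zeeman term is removed by a rotating frame. In the variables $\psi_{\pm1}=(\Phi_1\mp i\Phi_2)/\sqrt2$, $\psi_0=\Phi_3$, the mean-field energy at chemical potential $1-g+q/2-\kappa$ is, up to a constant,
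\begin{equation}
E=\int\Big\{\sum_j\big[\tfrac12|\partial_x\Phi^j|^2+{\cal V}(\Phi^j)\big]+\kappa|\Phi^l-\Phi^r|^2\Big\}dx,
\end{equation}
where
\begin{align}
{\cal V}={}&\tfrac{1-g}{2}(|\Phi|^2-1)^2+\tfrac g2|\Phi_3^2-\Phi_1^2-\Phi_2^2|^2\nonumber\\
&-\tfrac q2(|\Phi_3|^2-|\Phi_1|^2-|\Phi_2|^2)+\tfrac{q^2}{8g}.
\label{pot}
\end{align}
The Gross-Pitaevskii equations (GPEs) are $i\partial_t\Phi^j=\delta E/\delta\Phi^{j*}$. We define
\begin{gather*}
\rho_0=\tfrac12-\tfrac{q}{4g},\qquad \sigma_0=\tfrac12+\tfrac{q}{4g},\qquad h=1-2g,\\
\Delta=(1-h^2)\rho_0=(1-g)(2g-q).
\end{gather*}

Consider real states $\Phi^l=f=(u_1,u_2,w)$ and $\Phi^r=Mf$, where $M={\rm diag}(1,-1,1)$. Their spin densities are $2w(u_1,\pm u_2,0)$. Write $u=(u_1,u_2)$, $\rho=|u|^2$, $\sigma=w^2$, $r=\rho-\rho_0$ and $s=\sigma-\sigma_0$. Then ${\cal V}=V(r,s)=\frac12(r^2+2hrs+s^2)$, which is positive definite because $|h|<1$. The stationary GPEs are
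\begin{equation}
H_uu_1=0,\quad (H_u+2\kappa)u_2=0,\quad H_ww=0,
\label{stat}
\end{equation}
with $H_u=-\frac12\partial_x^2+U$, $H_w=-\frac12\partial_x^2+W$, $U=r+hs$ and $W=s+hr$. An SJV is a finite-energy solution in which $u_1$ is odd and positive for $x>0$, while $u_2$ and $w$ are even and positive. This is the structure of the ansatz of Ref.~\cite{mlf}. An FDW is defined in the same way with $u_2\equiv0$. We call a state dynamically stable if its Bogoliubov equations have no normalizable, exponentially growing mode. We shall prove the following.

(i) There is a $\kappa_c>\Delta/20$ such that an SJV exists if and only if $\kappa<\kappa_c$. It is then unique. The number $-2\kappa_c$ is the lowest eigenvalue of $H_u$ evaluated on the FDW.

(ii) Let $\Lambda$ be the bottom of the spectrum of the operator $K$ in Eq.~(\ref{K}). If $\Lambda\ge0$, the SJV is dynamically stable against perturbations of all six complex components. If $\Lambda<0$, it has exactly one growing mode, and the growth rate is real. If $\Lambda>0$ and $q>0$, it is nonlinearly stable in the sense of Eq.~(\ref{orb}).

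(iii) For all $g$ and $q$, we have $\Lambda>0$ when $\kappa\le\Delta/20$, and $\Lambda<0$ in a nonempty interval $\kappa_1<\kappa<\kappa_c$.

(iv) For $g=1/2$, we have $\kappa_c=\Delta/4$, and $\Lambda$ has the sign of $\Delta/8-\kappa$. Thus the SJV is dynamically stable if and only if $\kappa\le\kappa_c/2$.

(v) Let $(g,q)$ tend to a point with $0<g<1$ at which $g=1/2$ or $q=2g$, and let $\kappa/\Delta\to k>0$. Then $\kappa_c/\Delta\to1/4$. Eventually $\Lambda>0$ if $k<1/8$, and $\Lambda<0$ if $1/8<k<1/4$.

We begin with the stationary states. Let
\begin{equation}
{\cal E}_\kappa(f)=\int_0^\infty\big[\tfrac12|f'|^2+V(r,s)+2\kappa u_2^2\big]dx,
\end{equation}
with the constraint $u_1(0)=0$. Finite energy implies that $f$ is bounded and that $r,s,u_2\to0$ at infinity. For solutions of Eq.~(\ref{stat}) it also implies that all derivatives of $f$ are square integrable and tend to zero.

Minimizing sequences are bounded in $H^1$ on finite intervals, and ${\cal E}_\kappa$ is weakly lower semicontinuous, so a minimizer exists. Taking moduli, we may assume that its components are nonnegative. It solves Eq.~(\ref{stat}) with $u_2'(0)=w'(0)=0$, so each component is either positive for $x>0$ or identically zero. Finite energy prevents $u_1$ and $w$ from vanishing identically. After extension by parity, the minimizer is therefore an SJV or an FDW. Minimizing with $u_2\equiv0$ always gives an FDW $\bar f$, independent of $\kappa$.

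If $p>0$ solves $-\frac12p''+Pp=0$, then for any real $a$
\begin{equation}
\tfrac12a'^2+Pa^2=\tfrac12p^2\big[(a/p)'\big]^2+\big(p'a^2/2p\big)'.
\label{jac}
\end{equation}
Let $f$ be any SJV and $\tilde f$ any finite-energy competitor. We expand the quadratic function $V$ about $f$ and apply Eq.~(\ref{jac}) to each component, as in the splitting of Lassoued and Mironescu~\cite{lm}. The result is
\begin{align}
{\cal E}_\kappa(\tilde f)-{\cal E}_\kappa(f)=\int_0^\infty\Big\{&\sum_i\tfrac12f_i^2\big[(\tilde f_i/f_i)'\big]^2\nonumber\\
&+V(\tilde\rho-\rho,\tilde\sigma-\sigma)\Big\}dx.
\label{split}
\end{align}
The boundary terms vanish at $x=0$ by parity and because $\tilde u_1^2=o(x)$. They vanish at infinity because $f'\to0$, $\tilde u_2\to0$ and $u_2'/u_2$ is bounded, being a global solution of a Riccati equation with bounded coefficients. Hence every SJV is a global minimizer, and there is at most one. The same argument shows that the FDW is unique.

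We can now locate the boundary of existence. Bars denote quantities evaluated on $\bar f$. The potential $\bar U$ tends to zero, and $\bar H_u$ has a zero-energy solution $\bar u_1$ with a node. By Sturm's theorem, $\bar H_u$ has a negative lowest eigenvalue $-2\kappa_c$, with an even eigenfunction $\chi$. Equation~(\ref{split}) holds about $\bar f$ if its $i=2$ term is replaced by $\frac12\tilde u_2'^2+(\bar U+2\kappa)\tilde u_2^2$.

For $\kappa\ge\kappa_c$, the integral of this term is nonnegative. Every minimizer then has $\rho=\bar\rho$, which vanishes at $x=0$, so there is no SJV. For $\kappa<\kappa_c$, the competitor $(\bar u_1,\epsilon\chi,\bar w)$ has lower energy than $\bar f$ for small $\epsilon$, so the minimizer is an SJV. This proves (i), apart from the bound $\kappa_c>\Delta/20$, which is obtained with (iii).

The stability analysis needs pointwise information about the SJV. Put $u=R(\cos\phi,\sin\phi)$, with $R>0$ and $0<\phi<\pi$. Equation~(\ref{stat}) becomes $w''=2Ww$ together with
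\begin{equation}
\frac{R''}{2R}=U+\tfrac12\phi'^2+2\kappa\sin^2\phi,\quad
(\rho\phi')'=2\kappa\rho\sin2\phi .
\label{polar}
\end{equation}
We claim that
\begin{equation}
r\le0,\quad 0\le hs\le h^2\max|r|,\quad \sigma-\rho\ge\frac{q}{2g}.
\label{bounds}
\end{equation}
Let $r_\pm=\sup(\pm r)\ge0$. At a positive maximum of $hs$ we have $hW\le0$, and at a negative minimum we have $hW\ge0$. Hence $-h^2r_+\le hs\le h^2r_-$. At a positive maximum of $r$ we have $U\le0$, so $r_+\le h^2r_+$ and $r_+=0$. This gives the first two bounds. For $h=0$, the same reasoning applied to $s$ gives $s\equiv0$.

The third bound is equivalent to $s\ge r$. It is immediate for $h\ge0$, so let $h<0$, in which case $s\le0$. Suppose that $R/w$ had a maximum above its limit $\sqrt{\rho_0/\sigma_0}$. There $R''/R\le w''/w$, so $U\le W$ and $r\le s\le0$. But then $\rho/\sigma\le(\rho_0+s)/(\sigma_0+s)\le\rho_0/\sigma_0$, a contradiction. Thus $R\le w$.

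Now suppose that $s-r$ had a negative minimum. There $ww'=RR'$, so $w'^2\le R'^2$. Also $s<r\le0$, which gives $W<0$ and $W<U$. Consequently
\[
(s-r)''\le4(W\sigma-U\rho)\le4\rho(W-U)<0,
\]
which is impossible. This proves Eq.~(\ref{bounds}).

The spin current $J=-\rho\phi'$ vanishes at infinity and obeys $J'=-4\kappa u_1u_2$. It is therefore positive, and $\phi$ decreases monotonically. Equation~(\ref{polar}) gives $(J^2)'=4\kappa\rho^2(\sin^2\phi)'$. Integrating from infinity and using $\rho\le\rho_0$, we find
\begin{equation}
\phi'^2\le4\kappa(\rho_0/\rho)^2\sin^2\phi .
\label{current}
\end{equation}

We also need continuity in $\kappa$. Write Eq.~(\ref{split}) for the minimizers at two values $\kappa,\tilde\kappa\in(0,\kappa_c]$, once in each order, and add. Since $\int_0^\infty u_2^2\,dx\le{\cal E}_\kappa(\bar f)/2\kappa$, the densities $\rho$ and $\sigma$ are continuous in $L^2$. Equations~(\ref{stat}) and (\ref{bounds}) bound $f$ and $f''$ uniformly, so the densities are also continuous in the supremum norm. Finally, the trial state $w=\sqrt{\sigma_0}$, $u=\sqrt{\rho_0}(\tanh vx,{\rm sech}\,vx)$ with $v^2=4\kappa$ has ${\cal E}_\kappa=2\rho_0\sqrt\kappa$. Hence $\rho\to\rho_0$ uniformly as $\kappa\to0$.

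We turn to the Bogoliubov problem. Every perturbation is the sum of an even part, with $\delta\Phi^r=M\delta\Phi^l$, and an odd part, with $\delta\Phi^r=-M\delta\Phi^l$. These two sectors decouple. Put $\delta\Phi^l=a+ib$, $a_u=(a_1,a_2)$ and $b_u=(b_1,b_2)$. Let $b_\parallel$ and $b_\perp$ be the components of $b_u$ along and across $u$. Expanding Eq.~(\ref{pot}), the second-order energy per well is $Q_R(a)+Q_I(b)$, where
\begin{align}
Q_R={}&Q_0(a)+4\int V(u\cdot a_u,wa_3)\,dx,\label{QR}\\
Q_I={}&\langle b_u,H_wb_u\rangle+\langle b_3,H_ub_3\rangle+2\kappa\|\Pi b\|^2\nonumber\\
&+\int\big[q(|b_u|^2-b_3^2)+2g(Rb_\parallel-wb_3)^2\big]dx,\label{QI}
\end{align}
and
\[
Q_0(a)=\langle a_u,H_ua_u\rangle+\langle a_3,H_wa_3\rangle+2\kappa\|\Pi a\|^2.
\]
Here $\Pi={\rm diag}(0,1,0)$ in the even sector and $\Pi={\rm diag}(1,0,1)$ in the odd sector. Since $W-U=2g(\sigma-\rho)-q$, we can also write
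\begin{equation}
Q_I=Q_0(b)+2g\int\big[(Rb_3-wb_\parallel)^2+(\sigma-\rho)b_\perp^2\big]dx.
\label{QI2}
\end{equation}
By Eqs.~(\ref{stat}) and (\ref{jac}), $H_w\ge0$ and $H_u+2\kappa\ge0$. Likewise $H_u\ge0$ on functions that vanish at $x=0$. The squares in Eq.~(\ref{jac}) vanish only on multiples of $w$, of $u_2$, and of $u_1$ on each half-line, respectively.

The key fact is that $Q_I\ge0$ for all parameters. The last integrand in Eq.~(\ref{QI}) is $qb_\perp^2$ plus a quadratic form in $(b_\parallel,b_3)$. By Eq.~(\ref{bounds}), this form has positive diagonal entries $q+2g\rho$ and $2g\sigma-q$, and determinant $q[2g(\sigma-\rho)-q]\ge0$. The integrand is therefore nonnegative. There are now three cases.

In the odd sector, $b_3$ is acted on by $H_u+2\kappa$, so Eq.~(\ref{QI}) is nonnegative. The even sector splits in two under the symmetry $b(x)\to(-b_1,b_2,b_3)(-x)$. In one half, $b_3$ is odd in $x$, so Eq.~(\ref{QI}) is again nonnegative. In the other half, $b_1$ is odd in $x$, so Eq.~(\ref{QI2}) is nonnegative.

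Consider a null vector, meaning one for which all these nonnegative terms vanish. In the first two cases, $b_u$ is $w$ times a constant vector. This vector is zero if $b$ is normalizable. It is also zero if $q>0$, because then $b_\perp=0$ while the direction of $u$ varies. It follows that $b_3=0$. In the third case, each $b_i$ is a multiple of $f_i$, and $Rb_3=wb_\parallel$ forces $b\propto f$. Thus $Q_I$ has no normalizable null vector, and for $q>0$ its only null vector is the global phase mode.

In the even sector, $Q_R$ is also nonnegative. The translation mode $f'$ solves the linearized equations and has $u_1'(0)\ne0$. Subtracting a multiple of it from $a$, we arrange that $a_1(0)=0$ without changing $Q_R$. All terms in Eq.~(\ref{QR}) are then nonnegative. They vanish together only if $a=0$, because $u_1/u_2$ is not constant on either half-line. So $f'$ spans the null space. For $g=1/2$, this agrees with the known minimality of the Bloch wall~\cite{woodford}.

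It remains to treat $Q_R$ in the odd sector. It is nonnegative when $a_2(0)=0$, so it has at most one negative direction. Substitute
\[
a_u=\xi(\cos\phi,\sin\phi)+R\alpha(-\sin\phi,\cos\phi)
\]
and integrate by parts. The terms in $\alpha^2$ cancel by the first of Eqs.~(\ref{polar}), and those in $\xi\alpha$ cancel by the second. We obtain
\begin{equation}
Q_R=\tfrac12\|R\alpha'+2\phi'\xi\|^2+\langle(\xi,a_3),K(\xi,a_3)\rangle,
\label{red}
\end{equation}
where
\begin{gather}
K=\begin{pmatrix}K_{11}&2hRw\\2hRw&H_w+2\sigma+2\kappa\end{pmatrix},\label{K}\\
K_{11}=H_u+2\rho+2\kappa\cos^2\phi-\tfrac32\phi'^2.\nonumber
\end{gather}
If $\Lambda\ge0$, then $Q_R\ge0$. If $\Lambda>0$, the only odd null vector is the global spin rotation, with $\alpha$ constant. If $\Lambda<0$, choose a compactly supported negative direction of $K$ and solve $R\alpha'=-2\phi'\xi$. Cutting $\alpha$ off over a length $L$ costs $O(1/L)$. Hence $Q_R$ then has exactly one negative direction.

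We convert this count into growth rates by a standard operator argument (compare Ref.~\cite{grillakis}). Let $L_R$ and $L_I$ be the operators of the two forms, with both sectors included. A mode proportional to $e^{\lambda t}$ obeys $\lambda a=L_Ib$ and $\lambda b=-L_Ra$. The difference $L_R-L_I$ is a bounded matrix function with bounded derivatives. Therefore ${\cal T}=L_I^{1/2}L_RL_I^{1/2}$ is a lower-order perturbation of $L_I^2$, and is self-adjoint on $H^4$ with form domain $H^2$.

Because $L_I$ has no kernel, the spectral theorem shows that $L_I^{1/2}$ maps $H^2$ one-to-one onto a dense subspace of $H^1$. So ${\cal T}$ and $L_R$ have the same number of negative directions. Any mode with $\lambda\ne0$ gives a nonzero $z=L_I^{1/2}b$ with ${\cal T}z=-\lambda^2z$. Conversely, an eigenvector $z$ with eigenvalue $-\lambda^2<0$ gives the mode $a=L_I^{1/2}z$, $b=-L_Ra/\lambda$. Thus there is no growing mode when $\Lambda\ge0$, and exactly one, with real $\lambda$, when $\Lambda<0$. This proves the linear part of (ii).

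We next determine the sign of $\Lambda$. With $K^\flat=K_{11}-2h^2\rho$, the quadratic form of $K$ equals
\begin{equation}
\langle\xi,K^\flat\xi\rangle+\langle a_3,(H_w+2\kappa)a_3\rangle+2\|wa_3+hR\xi\|^2.
\label{flat}
\end{equation}
So $\Lambda>0$ whenever $K^\flat$ has a positive lower bound. Let $y=\min\rho/\rho_0$ and $k=\kappa/\Delta$. At the minimum of $R$ we have $R''\ge0$, while Eq.~(\ref{bounds}) gives $-U\ge\Delta(1-y)$. Equations~(\ref{polar}) and (\ref{current}) then imply
\[
1-y\le2k(1+y^{-2}).
\]
For $y=2/3$ this requires $k\ge2/39>1/20$. But $y$ is continuous in $\kappa$, tends to $1$ as $\kappa\to0$, and vanishes at $\kappa_c$. Hence $\kappa_c>\Delta/20$, and $y>2/3$ whenever $k\le1/20$. By Eq.~(\ref{polar}),
\[
K^\flat=\Big(-\tfrac12\partial_x^2+\frac{R''}{2R}\Big)+2(1-h^2)\rho+2\kappa\cos2\phi-2\phi'^2 .
\]
The operator in parentheses is nonnegative by Eq.~(\ref{jac}). For $k\le1/20$ we therefore have
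\[
K^\flat\ge2\Delta(y-k-4k/y^2)\ge\Delta/3 .
\]

In the opposite limit $\kappa\to\kappa_c$, continuity gives $U\to\bar U$ uniformly and $u_2(0)^2=\rho(0)\to0$. Since $u_2'(0)=0$, Eq.~(\ref{stat}) shows that the bounded function $u_2$ tends to zero locally uniformly. For the odd-sector perturbation $a=(0,\chi,0)$ we obtain
\[
Q_R=\langle\chi,H_u\chi\rangle+2\int u_2^2\chi^2dx\to-2\kappa_c\|\chi\|^2<0.
\]
Hence $\Lambda<0$ for all $\kappa$ close enough to $\kappa_c$. This completes the proofs of (i) and (iii).

For $g=1/2$ the threshold can be found exactly. Here $h=0$ and $w=\sqrt{\sigma_0}$, which is the decoupling used in Ref.~\cite{yu}. From now until the proof of (v) is complete, we measure $u$ in units of $\sqrt{\rho_0}$ and $x$ in units of $\Delta^{-1/2}$. We measure $U$, $W$, $\kappa$ and $K$ in units of $\Delta$. The FDW has $u_1=\tanh x$ and $U=-{\rm sech}^2x$, so $\kappa_c=1/4$. For $k<1/4$, the SJV has the Kaurov-Kuklov form~\cite{kaurov}
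\begin{equation}
\hat u=(T,\sqrt{1-v^2}\,S),\qquad v^2=4k,
\label{exact}
\end{equation}
where $T=\tanh vx$ and $S={\rm sech}\,vx$. Then $\rho=1-v^2S^2$, $U=-v^2S^2$ and $|u'|^2=v^2S^2(1-v^2T^2)$. For $\xi=X/R$, Eq.~(\ref{polar}) gives
\[
\frac{K^\flat\xi}{\xi}=-\frac{X''}{2X}+\frac{X'\rho'}{2X\rho}+2U+2\rho+2k-\frac{|u'|^2}{\rho}.
\]
Choose $X=S^3$, for which $X'/X=-3vT$ and $X''/X=v^2(9-12S^2)$. The right-hand side becomes
\[
2-4v^2+2v^2S^2-v^2S^2(1+2v^2T^2)/\rho .
\]
Since $2\rho-1-2v^2T^2=1-2v^2$, this expression factorizes:
\begin{equation}
K^\flat\xi=(1-8k)\Big(1+\frac1\rho\Big)\xi,\qquad \xi=\frac{S^3}{R}>0.
\label{key}
\end{equation}
For $k\le1/8$, Eq.~(\ref{jac}) yields $K^\flat\ge2(1-8k)$. At $k=1/8$, $\xi$ is a zero mode, and for $k>1/8$ it is a negative direction. The matrix $K$ is diagonal and its other entry is positive, so (iv) follows.

Equation~(\ref{key}) has a counterpart in the scalar gas. For $g=1/2$ and $a_3=0$, $Q_R$ is the Hessian of the scalar Josephson vortex $u_1\pm iu_2$. Shamailov and Brand~\cite{shamailov} found numerically that the inertial mass of that vortex changes sign at a coupling near $0.141$ times the chemical potential. In their units $k=1/8$ corresponds to $1/7\approx0.143$. They found that the one-dimensional scalar vortex remains stable beyond this point. The spinor gas behaves differently because $a_1$ and $a_2$ are not conjugate to each other. They are conjugate to $b_1$ and $b_2$, and $Q_I\ge0$, so any negative direction of $Q_R$ produces growth.

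To prove (v), note that $|h|\rho_0\to0$ and $\epsilon=|h|\sqrt{\rho_0}\to0$, while $1-h^2$ stays bounded away from zero. Before rescaling, $2V=(1-h^2)r^2+W^2$. In the scaled variables this gives $U=\rho-1+hW$ and
\[
\frac{{\cal E}_\kappa}{\rho_0\sqrt\Delta}=\hat{\cal E}(u)+\int_0^\infty\Big[\frac{w'^2}{2\rho_0}+\frac{1-h^2}{2}W^2\Big]dx.
\]
Here $\hat{\cal E}$ is the scaled energy of $u$ at $g=1/2$, which is minimized by Eq.~(\ref{exact}). The trial state $u=\hat u$, $w^2=\sigma_0+h\rho_0(1-|\hat u|^2)$ has $W=0$, and its energy is $\hat{\cal E}(\hat u)+O(\epsilon^2)$. Applying Eq.~(\ref{split}) to $\hat{\cal E}$, we find that the true minimizer satisfies
\[
\big\|\rho-|\hat u|^2\big\|_2+\|W\|_2+\|w'\|_2=O(\epsilon).
\]
So $U$ converges in $L^2$ to its value at $g=1/2$. The same estimate for the FDW, with $\hat u=(\tanh x,0)$, gives $\kappa_c/\Delta\to1/4$.

Now let $k<1/4$. Equation~(\ref{bounds}) gives $|U|\le(1-h^2)^{-1}$ in scaled units, so $u''$ is bounded and $\rho$ converges uniformly. In particular $u_2(0)\to\sqrt{1-4k}$. Equation~(\ref{stat}) then shows that $u_2$, and hence $u_1$, converges locally in $C^1$. The monotonicity of $\phi$ and Eq.~(\ref{current}) control the tails, so $\phi$ and $\phi'$ converge uniformly. The potential of $K^\flat$ therefore converges in $L^2+L^\infty$ to that of the operator in Eq.~(\ref{key}), and the bottom of its spectrum converges too.

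For $k<1/8$, Eq.~(\ref{flat}) now gives $\Lambda>0$. For $k>1/8$, take a fixed smooth, compactly supported negative direction $\xi$ of the limiting operator. Choose $a_3$ to cancel the last term of Eq.~(\ref{flat}). By Eq.~(\ref{bounds}), $w$ is bounded away from zero, so $a_3=O(\epsilon)$ in $H^1$. The middle term of Eq.~(\ref{flat}) then tends to zero, and $\Lambda<0$. This proves (v).

We now prove nonlinear stability for $\Lambda>0$ and $q>0$. The argument is of Lyapunov type, as used for immiscible domain walls in Ref.~\cite{cpp}, but it must allow for two gapless modes. Let $\Phi_0=(f,Mf)$, and let $\Gamma$ generate rotations of $(\Phi_1,\Phi_2)$ in both wells. Define $d(\Phi)$ as the infimum of $\|\theta'\|_2+\|\alpha'\|_2+\|\eta\|_{H^1}$ over all representations
\[
\Phi(x)=e^{i\theta(x)+\alpha(x)\Gamma}\big[\Phi_0(x-x_0)+\eta(x)\big].
\]
We show that, if $\|\Phi(0)-\Phi_0\|_{H^1}$ is small enough, the solution of the GPEs is global and
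\begin{equation}
\sup_t d(\Phi(t))\le C\|\Phi(0)-\Phi_0\|_{H^1}.
\label{orb}
\end{equation}

At each $x$, the vectors $t_1=i\Phi_0$, $t_2=\Gamma\Phi_0$ and $\Phi_0'$ are mutually orthogonal in the real inner product. The lengths of $t_1$ and $t_2$ are bounded away from zero. When $d$ is small, the implicit function theorem therefore lets us adjust $\theta$, $\alpha$ and $x_0$ so that $\eta\cdot t_1=\eta\cdot t_2=0$ pointwise and $\int\eta\cdot\Phi_0'\,dx=0$. The norm of $Z=(\theta',\alpha',\eta)$ in $L^2\times L^2\times H^1$ remains $O(d)$. By translation we may take $x_0=0$.

Let ${\cal U}$ be the part of the energy density without gradients. It is invariant under both rotations, so $E(\Phi)-E(\Phi_0)={\cal Q}(Z)+O(\|Z\|^3)$, where
\begin{align*}
{\cal Q}=\int\Big[&\tfrac12|\eta'+\theta't_1+\alpha't_2|^2+\Phi_0'\cdot(i\theta'+\alpha'\Gamma)\eta\\
&+\tfrac12\eta\cdot{\cal U}''(\Phi_0)\eta\Big]dx.
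\end{align*}
Evaluating Eqs.~(\ref{QR}) and (\ref{QI}) on the uniform ground state shows that, for $q>0$, the matrix ${\cal U}''$ is positive definite orthogonally to $t_1$ and $t_2$ at large $|x|$. Moreover $\eta'\cdot t_i=-\eta\cdot t_i'$, and $t_i'\to0$. Hence ${\cal Q}$ is the sum of a coercive form and a compact form.

For compactly supported $\theta$, $\alpha$ and $\eta$, ${\cal Q}$ is the second variation analyzed above, evaluated on $\delta\Phi=\theta t_1+\alpha t_2+\eta$. Slow cutoffs approximate any $Z$ by such functions while leaving $\delta\Phi$ unchanged on any given finite interval. So ${\cal Q}\ge0$. If ${\cal Q}(Z)=0$, Fatou's lemma shows that $\delta\Phi$ is one of the null vectors found above, namely a constant linear combination of $\Phi_0'$, $t_1$ and $t_2$. The orthogonality conditions then give $Z=0$. A positive form that is coercive up to a compact term is coercive. Therefore $E(\Phi)-E(\Phi_0)\ge c\,d(\Phi)^2$ for small $d$, with $c>0$.

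The GPEs are locally well posed in $\Phi_0+H^1$ by the usual contraction argument, and they conserve $E$. The initial excess energy is $O(\|\Phi(0)-\Phi_0\|_{H^1}^2)$, and $d$ is continuous along the flow. This gives Eq.~(\ref{orb}) for as long as the solution exists. The bound on $d$ also bounds $\sup|\Phi|$, so Gronwall's inequality excludes blow-up. The proof of (ii) is complete.

In practice, (iii) gives a safe operating range for any ferromagnetic species, including $^{87}$Rb. In physical units it is
\[
\kappa\le\frac{1}{20}\Big(1-\frac{|c_1|}{c_0}\Big)\big(2|c_1|n_0-q\big).
\]
On the solvable line, the SJV exists for $\kappa<(c_0n_0-q)/8$, but is stable only for $\kappa\le(c_0n_0-q)/16$. This line is close to $^7$Li, for which $c_1/c_0\approx-0.46$~\cite{huh}. The growing mode lies in the odd sector, so it breaks the mirror relation $\Phi^r=M\Phi^l$ and makes the two cores unequal. A calculation that imposes this relation finds no instability at any $\kappa<\kappa_c$.

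In conclusion, we have proved the existence and uniqueness of the SJV and reduced its stability to the sign of one Schr\"odinger operator. Its region of existence always contains both a stable and an unstable part. These are separated by $\kappa=\kappa_c/2$ exactly when $c_1/c_0=-1/2$, and asymptotically near the polar phase. For other parameters we have not shown that $\Lambda$ changes sign only once, and the best universal constant in (iii) is known only to lie between $1/20$ and $1/8$. Nonlinear stability at $q=0$ and the effect of an axial trap also remain open.

\end{document}
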